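\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The circumference of dense regular graphs]{Balanced robust partitions and the circumference of dense regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as and H\"aggkvist conjectured that every $t$-connected $D$-regular graph on $n\le (t+1)D$ vertices is Hamiltonian. K\"uhn, Lo, Osthus and Staden proved this for $t=3$ and large $n$, and it is false for $t\ge4$. We determine exactly by how much it fails. Let $t\ge3$ and let $G$ be a sufficiently large $t$-connected $D$-regular graph on $n$ vertices.
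\begin{itemize}
\item[(i)] If $D\ge n/(t+1)$, then some cycle of $G$ misses at most $t-3$ vertices.
\item[(ii)] If $D\ge n/r$ for a fixed integer $r\ge t+2$, then $G$ has a cycle of length at least $t+t(n-t)/(r-1)$.
\end{itemize}
Both bounds are attained, and both were previously known only asymptotically, apart from the case $t=3$ of (i). The proof refines the partition of a dense regular graph into robust components, and joins the components by means of a parity lemma.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The conjecture of Bollob\'as and H\"aggkvist}
Our main result determines how many vertices a longest cycle can miss in a large $t$-connected $D$-regular graph on $n$ vertices with $D\ge n/(t+1)$. Bollob\'as~\cite{Bol} and H\"aggkvist (see~\cite{Jac}) conjectured that no vertex is missed. Jackson~\cite{Jac} proved this for $t=2$, while Jung~\cite{Jung} and Jackson, Li and Zhu~\cite{JLZ} disproved it for $t\ge4$.

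K\"uhn, Lo, Osthus and Staden~\cite{KLOS} showed that every dense regular graph splits into a bounded number of robust expanders and bipartite robust expanders. They deduced two statements about the circumference $c(G)$ of a large $t$-connected $D$-regular graph with $D\ge(1/(t+1)+\eps)n$. If $t=3$ then $c(G)=n$ \cite[Theorem~1.2]{KLOS}, and for every $t$ we have $c(G)\ge(1-\eps)n$ \cite[Theorem~1.4]{KLOS}. In a second paper~\cite{KLOS2} they removed $\eps$ in the case $t=3$. We obtain the exact result for every $t\geq 3$.

\begin{theorem}\label{main}
For every integer $t\ge3$ there is an $n_0$ such that every $t$-connected $D$-regular graph $G$ on $n\ge n_0$ vertices with $D\ge n/(t+1)$ satisfies
\[c(G)\ge n-(t-3).\]
\end{theorem}

The case $t=3$ is the theorem of~\cite{KLOS2}, which our proof does not use. For every $t$ the term $t-3$ is best possible, even for graphs of linear connectivity, and the conclusion can fail when $n=(t+1)D+t-2$ (see Section~\ref{sec:last}).

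Several other results are related. Patel and Stroh~\cite{PS} gave a polynomial-time algorithm which detects cycles missing at most $100\alpha^{-2}$ vertices in regular graphs of degree at least $\alpha n$. They combine the tools of~\cite{KLOS} with a balancing lemma of Gruslys and Letzter~\cite{GL}, and the idea that a bounded loss can replace $\eps n$ is already present in their work. Shan~\cite{Shan} recently proved that large $4$-tough almost regular graphs of linear degree are Hamiltonian. Without assuming regularity, Ma, Ning and Zhao~\cite{MNZ} proved Bondy's conjecture for large $n$: in a $t$-connected graph of minimum degree at least $(n+t(t-1))/(t+1)$, no path on $t$ vertices avoids a longest cycle.

\subsection{Regular graphs of smaller degree}
For $2$-connected $D$-regular graphs with $D\ge n/r$, Wei~\cite{Wei} proved the sharp bound $c(G)\ge 2+2(n-2)/(r-1)$. For connectivity $t\le r-2$, it is shown in \cite[Theorem~1.4]{KLOS} that $c(G)\ge tn/(r-1)$ if $D\ge(1/r+\eps)n$ and $n$ is large. Our second result is the exact form of this.

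\begin{theorem}\label{second}
For all integers $t,r$ with $3\le t\le r-2$ there is an $n_0$ such that every $t$-connected $D$-regular graph $G$ on $n\ge n_0$ vertices with $D\ge n/r$ satisfies
\[c(G)\ge t+\frac{t(n-t)}{r-1}.\]
\end{theorem}

Equality holds for infinitely many $n$. So the two theorems give a sharp bound for each pair $t\ge3$, $r\ge4$. It would be interesting to know whether they persist when $t$ and $r$ grow with $n$. We use the partition theorem of~\cite{KLOS} as it stands, and so we need linear degree.

\subsection{Organisation of the paper and outline of the proof of Theorem~\ref{main}}
Sections~\ref{sec:not} and~\ref{sec:rob} contain notation and the results we need from~\cite{KLOS}. These split $G$ into $k$ robust expanders and $\ell$ bipartite robust expanders, where $k+2\ell\le t+1$. They reduce our task to finding a few paths which connect the components and nearly balance the bipartite ones.

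In Section~\ref{sec:conn} we show that any path system connecting $m$ components contains one with at most $2m-2$ edges. In Section~\ref{sec:bal} we refine the partition, so that the bipartite components are balanced exactly by a matching which can be chosen with much freedom. Each end of a connecting edge in a bipartite component then costs at most half a vertex, and every other component absorbs at least two ends. So we lose at most $2(k+\ell)-2-k\le t-1$ vertices. In Section~\ref{sec:main} we save two more by exchanging connecting edges, using first the regularity of $G$ and then the bound on $n$. Section~\ref{sec:last} contains the extremal examples and the proof of Theorem~\ref{second}.

\section{Notation}\label{sec:not}
We write $d(v,X)$ for the number of neighbours of $v$ in $X$, $e(X)$ for the number of edges of $G$ inside $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. For a graph $F$ we put $d_F(X):=\sum_{v\in X}d_F(v)$. As usual, $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

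A \emph{path system} is a possibly empty family of vertex-disjoint non-trivial paths, which we identify with its edge set. Let $\cU$ be a family of disjoint sets whose union contains all ends of a path system $F$. The \emph{reduced multigraph} $R_\cU(F)$ has vertex set $\cU$, and for each path of $F$ it has an edge (possibly a loop) joining the sets which contain the ends of that path. We call $F$ \emph{$\cU$-connected} if $R_\cU(F)$ is connected. We call $F$ \emph{$\cU$-even} if $d_F(U)$ is even for all $U\in\cU$, or equivalently if all degrees of $R_\cU(F)$ are even. We say that $F$ \emph{links} $\cU$ if its ends lie in $\bigcup\cU$ and it is $\cU$-connected and $\cU$-even.

\section{Robust partitions and frames}\label{sec:rob}
Let $G$ have $n$ vertices. For $S\subseteq U\subseteq V(G)$ let $RN(S)$ be the set of $v\in U$ with $d(v,S)\ge\nu|U|$. There are two kinds of \emph{$(\rho,\nu,\tau)$-robust component} $U$.
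\begin{itemize}
\item A \emph{plain} one satisfies $|U|\ge\sqrt\rho n$ and $e(U,V(G)\setminus U)\le\rho n^2$. Moreover, $|RN(S)|\ge|S|+\nu|U|$ whenever $\tau|U|\le|S|\le(1-\tau)|U|$.
\item A \emph{bipartite} one is partitioned into \emph{sides} $A,B$ with $|A|,|B|\ge\sqrt\rho n$ and $||A|-|B||\le\rho n$, and all but at most $\rho n^2$ of the edges meeting $U$ join $A$ to $B$. Moreover, $|RN(S)\cap B|\ge|S|+\nu|U|$ whenever $S\subseteq A$ and $\tau|A|\le|S|\le(1-\tau)|A|$.
\end{itemize}
Consider a partition of $V(G)$ into robust components, which we call \emph{parts}. A \emph{cell} is a plain part or a side. For a plain part $X$ put $X^*:=X$, and for a side $X$ let $X^*$ be the opposite side. An edge is \emph{exceptional} unless it joins some cell $X$ to $X^*$.

\begin{theorem}[{\cite[Theorem~3.1 and Lemma~4.1]{KLOS}}]\label{structure}
Let $r\in\mathbb N$, let $0<\tau\ll1/r$, let $f:(0,1)\to(0,1)$ be non-decreasing and let $n$ be large. For every $D$-regular graph on $n\le rD$ vertices there are $\rho\le\nu\le\tau$ with $1/n\le f(\rho)$ and $\rho\le f(\nu)$, and a partition into $k$ plain and $\ell$ bipartite $(\rho,\nu,\tau)$-robust components, such that
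\begin{itemize}
\item[(R1)] $k+2\ell\le r$;
\item[(R2)] every cell has at least $D-2\sqrt\rho n$ vertices;
\item[(R3)] $d(v,X^*)\ge D/(2r)$ for every cell $X$ and every $v\in X$.
\end{itemize}
\end{theorem}

\begin{lemma}[{\cite[Lemmas~6.2 and~7.8]{KLOS}}]\label{klos}
Let $1/n\ll\rho\ll\nu\ll\tau\ll\eta<1$. Let $\cU$ be a family of disjoint $(\rho,\nu,\tau)$-robust components of an $n$-vertex graph $G$, such that $d(v,X^*)\ge\eta n$ for each of their cells $X$ and each $v\in X$. Let $F\subseteq G$ be a non-empty path system on at most $\rho n$ vertices which links $\cU$. Suppose that $d_F(A)-d_F(B)=2(|A|-|B|)$ whenever $A,B$ are the sides of a member of $\cU$. Then some cycle of $G$ contains $F$ and $\bigcup\cU$.
\end{lemma}

From now on $3\le t<r$ are integers and $G$ is a large $t$-connected $D$-regular graph on $n\le rD$ vertices. We fix a partition as in Theorem~\ref{structure} and call it the \emph{original partition}. Increasing $\tau$ only weakens its properties, so we may assume that
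\[1/n\ll\rho\ll\nu\ll\tau\ll\theta\ll1/C\ll p\ll1/r,\]
where $\theta$, $C$ and $p$ depend only on $r$. There are at most $r\rho n^2$ exceptional edges.

A cell $X$ is \emph{available} to a vertex $v$ if $d(v,X^*)\ge\theta D$ in the original partition. By (R3), the cell containing $v$ is available to $v$. A vertex with a second available cell lies on at least $\theta D$ exceptional edges, so there are at most $\sqrt\rho n$ such vertices. A \emph{frame} is a partition obtained by putting each vertex into a cell available to it; cells and parts keep their names. In any frame, every cell $X$ has at least $0.9D$ vertices, and $d(v,X^*)\ge\theta D-\sqrt\rho n$ whenever $X$ is available to $v$. For a bipartite part $W$ of a frame, with sides $A,B$, put
\[\Delta_W(F):=\tfrac12\bigl(d_F(A)-d_F(B)\bigr)-\bigl(|A|-|B|\bigr).\]

\begin{lemma}\label{embed}
Let $\cU$ be a set of parts of a frame, and let $F\subseteq G$ be a path system with at most $\sqrt\rho n$ edges which links $\cU$. Then some cycle contains $F$ and all but at most $\sum_W|\Delta_W(F)|\le4r\sqrt\rho n$ vertices of $\bigcup\cU$, where $W$ ranges over the bipartite members of $\cU$.
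\end{lemma}

\begin{proof}
If $F$ is empty then $|\cU|=1$, and we replace $F$ by a non-exceptional edge of this part. Each $\Delta_W(F)$ is an integer of absolute value at most $4\sqrt\rho n$. Make it zero by discarding $|\Delta_W(F)|$ vertices outside $V(F)$ from one side of $W$. Each cell now differs from the original one in at most $5\sqrt\rho n$ vertices. By \cite[Lemmas~4.8 and~4.10]{KLOS}, such a change leaves $(\rho^{1/3},\nu/2,2\tau)$-robust components. Apply Lemma~\ref{klos} with $\eta=\theta/(2r)$.
\end{proof}

\section{How to connect the components}\label{sec:conn}

\subsection{A parity lemma}
The next lemma serves both to shorten path systems and to exchange their edges. It resembles Smith's theorem on second Hamilton cycles (see~\cite{Tho}), and its proof is a Chevalley--Warning argument in the spirit of~\cite{AFK}. Connecting systems with at most $2m-2$ edges for $m$ parts were found by other means when $m\in\{2,3\}$ in \cite[Lemma~7.3]{KLOS}, and for $4$-tough graphs in~\cite{Shan}.

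\begin{lemma}\label{parity}
Let $\cU$ and $\cU'$ be partitions of a set $V$ into $g$ and $g'$ classes. Call a path system on $V$ \emph{good} if it is $\cU$-connected and $\cU'$-even. Let $F\subseteq L$ be path systems such that $F$ is good and no path of $L$ contains two paths of $F$. If $e(L)>g+g'-2$, then $L$ contains a good path system other than $F$.

In particular, every good path system contains one with at most $g+g'-2$ edges.
\end{lemma}

\begin{proof}
Fix $U_0\in\cU$ and $U_0'\in\cU'$. For an edge $e$ let $\partial e:=(|e\cap U|)_{U\in\cU\setminus\{U_0\}}\in\mathbb F_2^{g-1}$, and for a path $P$ let $\partial P:=\sum_{e\in P}\partial e$. This is the incidence vector of the corresponding edge of the reduced multigraph, with one coordinate omitted. So a path system is $\cU$-connected if and only if the vectors $\partial P$ of its paths span $\mathbb F_2^{g-1}$.

Choose paths $P_1,\dots,P_{g-1}$ of $F$ whose vectors form a basis, and let $L_i$ be the path of $L$ containing $P_i$. For $x\in\mathbb F_2^{E(L)}$ put
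\[\phi(x):=\det\Bigl(\sum_{e\in L_1}x_e\partial e,\ \dots,\sum_{e\in L_{g-1}}x_e\partial e\Bigr)\prod_{U\in\cU'\setminus\{U_0'\}}\Bigl(1+\sum_{e\in L}|e\cap U|\,x_e\Bigr).\]
Then $\phi=1$ at the indicator vector of $F$. Suppose that $\phi=1$ at the indicator vector of some $F'\subseteq L$. The product and the handshaking lemma show that $F'$ is $\cU'$-even. Each column of the determinant is a sum of vectors $\partial P$ of paths of $F'$, so $F'$ is $\cU$-connected.

Since $\deg\phi\le g+g'-2<e(L)$, each monomial of $\phi$ omits a variable. Hence $\sum_x\phi(x)=0$, and $\phi$ takes the value $1$ at a second point. The last assertion follows by applying this repeatedly with $L=F$.
\end{proof}

\subsection{Cycles through prescribed parts}
We need two classical results.

\begin{theorem}[Dirac~\cite{Dir}; Watkins and Mesner~\cite{WM}]\label{dwm}
Let $H$ be an $s$-connected graph, where $s\ge2$. Then any $s$ vertices of $H$ lie on a common cycle. If $s\ge3$ and some $s+1$ vertices lie on no common cycle, then $H-S$ has at least $s+1$ components for some set $S$ of $s$ vertices.
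\end{theorem}

Given a frame, form $G^+$ from $G$ by adding for each part a new vertex, its \emph{apex}, adjacent to all vertices of that part. Then $G^+$ is $t$-connected.

\begin{lemma}\label{link}
Let $\cU$ be a non-empty set of parts of a frame and let $Z\subseteq V(G)$. Suppose that $|\cU|+|Z|\le t$, or that the apexes of $\cU$ lie on a cycle of $G^+-Z$. Then $G-Z$ contains a path system with at most $r^2$ edges which links a set of parts containing $\cU$.
\end{lemma}

\begin{proof}
If $|\cU|=1$ take the empty system. Otherwise the cycle exists in both cases, by Theorem~\ref{dwm}. Deleting all apexes from it leaves at most $r$ paths, which link a superset of $\cU$. Each of these paths $P$ becomes a walk when the parts are contracted. Keep only the edges of a path in this walk with the same ends. These edges form subpaths of $P$, which give a walk in the reduced multigraph between the parts containing the ends of $P$. So the edges kept are as required.
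\end{proof}

This already deals with partitions which have no bipartite part.

\begin{lemma}\label{plain}
Suppose that $\ell=0$ and $k\ge t+1$. Then some cycle of $G$ contains $t+1$ whole parts of the original partition, or else $k\le r-1$ and $c(G)\ge t+t(n-t)/k$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{link} and~\ref{embed}, we may assume that no cycle of $G^+$ contains $t+1$ apexes. So $G^+-S$ has at least $t+1$ components for some $S$ of size $t$. As $G$ is $t$-connected, $S\subseteq V(G)$. Thus every component contains an apex. By the fan lemma, each apex $z$ is joined to $S$ by $t$ paths, its \emph{legs}, which are disjoint apart from $z$.

Suppose that a component $J$ contains two apexes $z,z'$. We find a path through both, with its ends in $S$ and its interior in $J$. Let $\Phi$ be the union of the legs of $z$. If $z'\in\Phi$, two legs suffice. Otherwise take two paths from $z'$ to $\Phi$ which are disjoint apart from $z'$ and meet $\Phi$ only in their ends $u,u'$. We may assume that $u\notin S$. Indeed, if $u,u'\in S$, we reroute one of the two paths along a shortest path in $J$ from their union to $\Phi$. If $u,u'$ lie on a common leg, divert that leg through $z'$ and add another leg. If not, follow a third leg from $S$ to $z$, continue to $u$, pass through $z'$ to $u'$, and follow the leg of $u'$ to $S$. This gives the path. Using two legs in each of $t-1$ other components, we extend it to a cycle through $t+1$ apexes, a contradiction.

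So each component contains one apex. In other words, if $V_1,\dots,V_k$ are the parts, then no edges join different sets $V_i\setminus S$. Let $n_i:=|V_i\setminus S|$, so that $n_i\ge D+1-t$. Each vertex of $V_i\setminus S$ has at least $D+1-n_i$ neighbours in $S$. If $k=r$, this gives
\[tD\ge(D+1-t)\sum_i(D+1-n_i)\ge(D+1-t)(r+t),\]
which is false. So $k\le r-1$.

Say $n_1\ge\dots\ge n_k$ and $S=\{s_1,\dots,s_t\}$. By Menger's theorem, $S$ can be matched into each $V_i\setminus S$. Hence there are disjoint paths $u_is_iv_i$ $(i\le t)$ with $u_i\in V_i$ and $v_i\in V_{i+1}$, where indices are taken modulo $t$. Lemma~\ref{embed} gives a cycle containing $S\cup V_1\cup\dots\cup V_t$, and this set has at least $t+t(n-t)/k$ vertices.
\end{proof}

\section{Balanced robust partitions}\label{sec:bal}
Gruslys and Letzter~\cite{GL} balance the bipartite components of a dense regular graph by a linear forest, which they obtain by rounding a fractional solution. We need balancing edges which can be chosen after the connecting edges. We achieve this by also allowing the rounding to move vertices between cells.

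For a cell $X$ define $\chi(X)\in\mathbb Z^\ell$ as follows. It is zero if $X$ is plain, and the two sides of the $i$th bipartite part receive the $i$th unit vector and its negative. A \emph{type} is an unordered pair $T=XY$ of cells with $Y\ne X^*$, where possibly $X=Y$. Put $\chi(T):=\chi(X)+\chi(Y)$. The edges \emph{of type $T$} are those joining $X$ to $Y$ in the original partition, and $e_T$ is their number. We call $T$ \emph{thick} if these edges contain a matching of size $C$, and \emph{thin} otherwise. There are at most $r^2$ types.

\begin{theorem}\label{balance}
There is a set $Z$ of at most $\ell$ \emph{split} vertices, an assignment of two distinct available sides to each split vertex and of one available cell to each other vertex, and a number $y_T\in\frac12\mathbb Z_{\ge0}$ for each thick type $T$, with the following properties.
\begin{itemize}
\item[(B1)] $\sum_v\chi(v)=\sum_Ty_T\chi(T)$, where $\chi(v)$ is the average of $\chi$ over the cells assigned to $v$. Moreover, $\sum_T y_T\le\rho^{2/3}n$.
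\item[(B2)] If $T$ involves a plain part then $y_T$ is an integer. The sides of any one bipartite part are assigned to split vertices at most twice in total.
\item[(B3)] For every set $S$ of at most $10r$ vertices, $G-S-Z$ has a matching with $2y_T+10r$ edges of each thick type $T$, all of whose vertices are assigned their original cells.
\item[(B4)] If $k+2\ell=r$ and $k\ge1$, then $y_T>0$ for some $T$.
\end{itemize}
\end{theorem}

For (B4) we need the following count.

\begin{proposition}\label{count}
If $k+2\ell=r$ and $k\ge1$, then $e_T\ge D/(3r^2)$ for some thick type $T$.
\end{proposition}

\begin{proof}
Some set $H$ of at most $2Cr^2$ vertices meets all edges of thin type. Put $\delta_X:=D+1-|X\setminus H|$ for each plain part $X$, and $\delta_X:=D-|X^*\setminus H|$ for each side $X$. Then $\sum_X\delta_X=rD+k-n+|H|\ge|H|+1$. Each vertex of $X\setminus H$ lies on at least $\delta_X$ edges which end in $H$ or are of thick type. Also $|X\setminus H|\ge(1-\theta)D$ by (R2). So
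\[(1-\theta)D(|H|+1)\le D|H|+2\sum_{T\text{ thick}}e_T.\]
Since $\theta\ll1/C$, the last sum is at least $D/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{balance}]
Call an exceptional edge $uv$, with $u\in X$ and $v\in Y$, \emph{heavy} if $d(u,Y)\ge\theta D$ or $d(v,X)\ge\theta D$. Choose an end for which this holds as its \emph{owner}. If $u$ is the owner, then $Y^*$ is available to $u$. The other exceptional edges are \emph{light}. Let $l_T$ be the number of light edges of type $T$, and let $M_T$ be a largest matching among all edges of type $T$. Then $l_T\le2\theta D|M_T|$. For thick $T$ put $u_T:=\lfloor l_T/D\rfloor+1\le2|M_T|/C$. Note that $\sum u_T\le\rho^{2/3}n$.

\medskip\noindent\textbf{Step 1.} \emph{Reserving vertices.}
Put each vertex into a set $Q$ independently with probability $p$. For thick $T$, Chebyshev's inequality shows that with probability at least $1-4/(p^2C)$, the set $Q$ contains at least $p^2|M_T|/2\ge50r^3u_T$ edges of $M_T$. For each $T$, Markov's inequality shows that with probability at least $1-2rp$, at most a $1/(2r)$ proportion of the heavy edges of type $T$ have their owner in $Q$. Fix $Q$ for which all these events hold.

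We will assign all vertices of $Q$ their original cells and ensure that $y_T\le u_T$. Then (B3) follows by choosing edges of $M_T$ inside $Q$ greedily, treating the types in order of increasing $u_T$. Indeed, while we treat $T$, at most $10r+2r^2(2u_T+10r)<50r^3u_T$ vertices are forbidden.

\medskip\noindent\textbf{Step 2.} \emph{A fractional solution.}
Take a variable $x_{v,X}\in[0,1]$ for each vertex $v$ and each cell $X$ available to $v$, allowing only the original cell if $v\in Q$. Take further variables $y_T\in[0,u_T]$ for thick $T$, and $\xi^+,\xi^-\in[0,1]^\ell$. Let $\Pi$ be the polytope defined by
\begin{equation}\label{lp}
\sum_Xx_{v,X}=1\ \text{ for all }v,\qquad\sum_{v,X}x_{v,X}\chi(X)-\sum_{T\text{ thick}}y_T\chi(T)=\xi^+-\xi^-.
\end{equation}
We construct a point $(\bar x,\bar y,\bar\xi)$ of $\Pi$. Let $\bar y_T:=\min\{e_T/D,u_T\}$ for thick $T$, and write $\bar y_T:=l_T/D$ for thin $T$. In both cases $0\le e_T/D-\bar y_T\le(e_T-l_T)/D$. Share the weight $e_T/D-\bar y_T$ equally among the heavy edges of type $T$ whose owner is not in $Q$. Each receives at most $1/(D-D/(2r))$.

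Start with the vector $x$ describing the original partition. As $G$ is $D$-regular, summing over the ends of all edges gives $\sum x_{v,X}\chi(X)=\sum_T(e_T/D)\chi(T)$. For each weighted edge $uv$, with owner $u\in X$ and with $v\in Y$, transfer its weight from $x_{u,X}$ to $x_{u,Y^*}$. By (R3), each vertex transfers at most $1$ in total. Since $\chi(Y^*)-\chi(X)=-\chi(XY)$, the resulting vector $\bar x$ satisfies $\sum\bar x_{v,X}\chi(X)=\sum_T\bar y_T\chi(T)$. The thin types contribute a vector of $\ell_1$-norm at most $4r^2\theta C$. We write it as $\bar\xi^+-\bar\xi^-$, where the entries of $\bar\xi^\pm$ are non-negative and have total at most $4r^2\theta C$.

\medskip\noindent\textbf{Step 3.} \emph{Rounding.}
We use the standard half-integrality argument for bidirected graphs (see~\cite{AK}). Consider an extreme point of $\Pi$. Its non-integral variables lie strictly between their bounds, so their columns in~\eqref{lp} are linearly independent. Let $M$ be the matrix formed by these columns, with zero rows removed. Every column of $M$ has $\ell_1$-norm at most $2$. Every row has $\ell_1$-norm at least $2$, since the remaining terms of its equation are integers. As $M$ has at least as many rows as columns, it is square and all these norms equal $2$. So $M$ splits into blocks, each of which is $(\pm2)$ or a signed incidence matrix of a cycle. Each block is non-singular, and hence has determinant $\pm2$. By Cramer's rule the point is half-integral. Moreover, a variable whose column has norm less than $2$ is integral. This applies to $\xi^\pm$, to $x_{v,X}$ with $X$ plain, and to $y_T$ when $T$ involves a plain part.

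Write $(\bar x,\bar y,\bar\xi)$ as the mean of a random extreme point. Then $\xi^+=\xi^-=0$ with probability at least $1-4r^2\theta C$. In the situation of (B4), let $T$ be given by Proposition~\ref{count}. If $u_T=1$ then $\bar y_T\ge1/(3r^2)$, and otherwise $\bar y_T\ge u_T-1\ge u_T/2$. So $y_T>0$ with probability at least $\bar y_T/u_T\ge1/(3r^2)$. Thus some extreme point has $\xi^\pm=0$ and satisfies (B4).

Assign $X$ to $v$ whenever $x_{v,X}>0$ at this point. Then (B1) follows from~\eqref{lp}. The description of $M$ gives (B2), and hence $|Z|\le\ell$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:main}
Throughout this section $r=t+1$, and our aim is to show that $c(G)\ge n-(r-4)$. If $\ell=0$, then $G$ is Hamiltonian: use Lemmas~\ref{link} and~\ref{embed} if $k\le t$, and Lemma~\ref{plain} if $k=r$. So we assume that $\ell\ge1$, and hence $k+\ell\le t$. Fix an assignment and numbers $y_T$ as in Theorem~\ref{balance}, and put $y_T:=0$ for thin $T$.

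\subsection{Balancing edges between bipartite parts}
We first treat the case where the balancing edges already do some of the connecting.

\begin{lemma}\label{merge}
Suppose that $k+\ell=1$, or that two different bipartite parts are involved in some type $T$ with $y_T>0$ or in the pair of sides assigned to some split vertex. Then $c(G)\ge n-(r-4)$.
\end{lemma}

\begin{proof}
Form a frame by putting each vertex into a cell assigned to it. Let $F_0$ be a matching of the following kind. It has $2y_T$ edges of each thick type $T$, taken from (B3). In addition, for each split vertex $z$ which is assigned $X,X'$ and is put into $X$, it has an edge from $z$ to $(X')^*$. By (B1), $\Delta_W(F_0)=0$ for every bipartite part $W$. Together with (B2), this shows that the reduced multigraph $R_0$ of $F_0$ on the parts has even degrees. Note that $R_0$ does not depend on the choice of the edges. If $k+\ell=1$, then $G$ is Hamiltonian by Lemma~\ref{embed}.

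Otherwise some $e_0\in F_0$ joins different bipartite parts $W_1,W_2$. The components of $R_0$ define a partition $\cU$ of $V(G)$ into $g\le k+\ell-1$ classes. Let $\cU'$ be the partition into parts, with $W_1$ and $W_2$ merged. Since $g+|Z|\le k+2\ell-1\le t$, we can apply Lemma~\ref{link} to one part from each class of $\cU$. Then Lemma~\ref{parity} gives a $\cU$-connected, $\cU'$-even path system $F\subseteq G-Z$ with $e(F)\le g+k+\ell-3$. Choose $F_0$ to be vertex-disjoint from $F$.

At least $g-(\ell-1)$ classes $U\in\cU$ contain no bipartite part, and each of these has $d_F(U)\ge2$. So, summing over the bipartite parts,
\begin{equation}\label{mergeloss}
\sum_W|\Delta_W(F\cup F_0)|\le\frac12\sum_Wd_F(W)\le e(F)-(g-\ell+1)\le k+2\ell-4\le r-4.
\end{equation}
If $d_F(W_1)$ is even, then $F\cup F_0$ links all parts and we apply Lemma~\ref{embed}.

If not, then $d_F(W_1)$ and $d_F(W_2)$ are both odd. We can correct this by deleting $e_0$. We can also correct it by adding a second edge between the same two cells as $e_0$, whose ends are new vertices, except that it uses the split vertex of $e_0$ if there is one. Since $R_0$ has no bridge, either option gives a path system linking all parts. The numbers $\Delta_{W_1}$ and $\Delta_{W_2}$ are halves of odd integers, and the two options change each of them by $1/2$ in opposite directions. As $|a+\frac12|+|a-\frac12|=2|a|$ for $|a|\ge\frac12$, one option does not increase the left side of~\eqref{mergeloss}. Apply Lemma~\ref{embed} to that option.
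\end{proof}

\subsection{The loss of a connector}
From now on we assume that Lemma~\ref{merge} does not apply. Then the assignment determines the parts of a frame, and by (B2) each part contains at most one split vertex. We work with these parts. The word \emph{side} now refers to a side without the split vertex, which we may later put on either side.

For a side $X$ let $w(X):=2y_{XX}+\sum_Ky_{XK}$, where $K$ ranges over the plain parts. This is a non-negative integer, and (B1) says that $|X|-|X^*|=w(X)-w(X^*)$. Call $X$ \emph{weak} if $w(X)=0$. Call a bipartite part \emph{rigid} if both its sides are weak and it has no split vertex, and \emph{flexible} otherwise. For a weak side $B$ of $W$ put
\[s(B):=|W|-2|B|=w(B^*)+|Z\cap W|.\]
So $s(B)=0$ if $W$ is rigid, and $s(B)\ge1$ if $W$ is flexible.

If some thick type joins two plain parts, we merge one such pair into a single plain \emph{block}. Every other part is a block by itself. Let $m$ be the number of blocks, so $m\ge2$. An edge is \emph{crossing} if it joins different blocks. A \emph{connector} is a path system of crossing edges of $G$ which links all blocks. By Lemmas~\ref{link} and~\ref{parity} there is a connector with at most $2m-2$ edges, since deleting an edge inside a block does not affect linking.

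For a connector $F$ and a block $U$, the number $h_U(F):=d_F(U)/2$ is a positive integer. Every block contains an end of $F$. So if $h_U(F)=1$, then $U$ contains two ends and no other vertex of $F$. For a weak side $B$ and a bipartite part $W$, define
\begin{align*}
\kappa_B(F)&:=s(B)+d_F(B)+e(B),\\
\sigma_W(F)&:=\min\bigl(\{2,h_W(F)\}\cup\{\kappa_B(F):B\text{ is a weak side of }W\}\bigr),\\
\lambda_W(F)&:=h_W(F)-\sigma_W(F).
\end{align*}
Note that $\sigma_W(F)\ge1$ if $W$ is flexible. The \emph{loss} of $F$ is $\lambda(F):=\sum_W\lambda_W(F)$.

\begin{lemma}\label{loss}
If $F$ is a connector with at most $2m$ edges, then $c(G)\ge n-\lambda(F)$.
\end{lemma}

\begin{proof}
A \emph{unit} at a side $X$ is one edge of type $XX$, or two edges of the same type $XK$ with $K$ plain. Adding a unit raises $d_F(X)$ by $2$, affects no other side and preserves all parities. If $X$ is not weak, the matching in (B3) contains at least $w(X)+5r$ disjoint units at $X$.

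For each bipartite part $W$ we place its split vertex and add edges so as to achieve $|\Delta_W|\le\lambda_W(F)$. Write $h:=h_W(F)\le r$ and $\sigma:=\sigma_W(F)$. If neither side is weak, place the split vertex arbitrarily. Then at most $w(X)+h+1$ units at one side $X$ make $\Delta_W=0$.

Otherwise choose a weak side $B$ with $b:=d_F(B)$ as small as possible, and take $A:=W\setminus B$ as the opposite cell. With $s:=s(B)$ we have $\Delta_W(F)=h-b-s$. There are three cases.
\begin{itemize}
\item If $h-b-s\ge0$, add $\max\{0,\sigma-b-s\}$ edges inside $B$. They exist because $\sigma\le\kappa_B(F)$. We add at most two edges if $b=0$, at most one if $b=1$, and none otherwise. So we still have a path system linking the blocks, and now $0\le\Delta_W\le h-\sigma$.
\item If $h-b-s<0$ and $B^*$ is not weak, add $b+s-h\le w(B^*)+h+1$ units at $B^*$. Then $\Delta_W=0$.
\item If $h-b-s<0$ and $B^*$ is weak, then $s\le1$ and $b\le d_F(B^*)$. This forces $s=1$ and $b=d_F(B^*)=h$. So $W$ has a split vertex $z\notin V(F)$, and one edge from $z$ to $B^*$ makes $\Delta_W=0$.
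\end{itemize}
If two plain parts were merged, we also add one or two edges of their thick type, so that both parts have even degree. We choose the edges in the first and third cases first, and then use (B3) to choose all other edges disjointly from them and from $F$. The resulting path system links all parts, and Lemma~\ref{embed} applies.
\end{proof}

\subsection{Finding a connector of small loss}
It remains to exhibit a connector of loss at most $r-4$.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $c(G)<n-(r-4)$. By Lemma~\ref{loss}, every connector with at most $2m$ edges has loss at least $r-3\ge1$. Among the connectors with at most $2m-2$ edges, choose $F$ with least loss, and subject to this with fewest edges. We omit the argument $F$ from $h_U$, $\kappa_B$, $\sigma_W$ and $\lambda_W$. Since $e(F)=\sum_Uh_U$, we have $\lambda(F)=m+\ell-2-\sigma$, where
\begin{equation}\label{slack}
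\sigma:=\bigl(2m-2-e(F)\bigr)+\sum_{K\text{ plain block}}(h_K-1)+\sum_{W\text{ bipartite}}\sigma_W.
\end{equation}
All terms here are non-negative. As $m+\ell\le k+2\ell\le r$, we get $\sigma\le1$. Using (B4), we also get the following.
\begin{itemize}
\item[$(*)$] If $\sigma=1$, then $\lambda(F)=r-3$, $k+2\ell=r$ and no thick type joins two plain parts. If moreover $k\ge1$, then some bipartite part is flexible, and it supplies the only non-zero term of~\eqref{slack}.
\end{itemize}
In particular, $h_K=1$ for every plain block $K$.

Call a bipartite part $W$ \emph{lossy} if $\lambda_W>0$. There is at least one lossy part. Each lossy $W$ has a weak side $B_W$ with $\kappa_{B_W}=\sigma_W$, and we put $A_W:=W\setminus B_W$. Let $A$ and $B$ be the unions of these sets $A_W$ and $B_W$ respectively, and let $N:=V(G)\setminus(A\cup B)$. Then $|A|\ge|B|$ and
\begin{equation}\label{one}
(|A|-|B|)+d_F(B)+\sum_{W\text{ lossy}}e(B_W)=\sum_{W\text{ lossy}}\sigma_W\le1.
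\end{equation}
A bipartite part which is not lossy has $h_W=\sigma_W=1$. So every vertex of degree $2$ in $F$ lies in $A$. Since $G$ is regular,
\begin{equation}\label{reg}
2e(A)+e(A,N)=2e(B)+e(B,N)+D(|A|-|B|).
\end{equation}

Say that a connector $F'$ \emph{spoils} $W$ if $\lambda_W(F')>\lambda_W$. Suppose that this happens and that $h_W(F')\le h_W$. Since $\sigma_W\le1$, we must have $h_W(F')=h_W$, $\sigma_W=1$ and $\sigma_W(F')=0$. Thus
\begin{equation}\label{spoil}
h_W(F')=h_W,\quad W\text{ is rigid},\quad\text{and }d_{F'}(X)=0<d_F(X)\text{ for a side }X\text{ of }W.
\end{equation}
This is impossible if $F'\subseteq F$. So by the choice of $F$, no proper subsystem of $F$ is a connector.

\begin{claim}\label{c1}
$e(F)=2m-2$.
\end{claim}

Otherwise $e(F)=2m-3$ and every $\sigma_W$ is zero. Hence all bipartite parts are rigid and lossy, and $k=0$ by $(*)$. As $e(F)\ge m$, we have $m\ge3$. By~\eqref{one} and~\eqref{reg}, $e(B)=e(A)\ge e(F)\ge3$. Take two edges $e_1,e_2$ inside $B$. By~\eqref{one} they are crossing and avoid $V(F)$. Lemma~\ref{parity} gives a connector $F'\ne F$ in $F+e_1+e_2$, and we may assume that it contains $e_1$.

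For a part $W$ let $a:=d_{F'}(A_W)\le2h_W$ and $b:=d_{F'}(B_W)\le2$. Then $\sigma_W(F')\ge\min\{a,b\}$, so $\lambda_W(F')\le|a-b|/2\le h_W=\lambda_W$. If $b>0$, equality requires $(a,b)=(0,2)$. This cannot hold at both ends of $e_1$, for then these two parts would form a component of the reduced multigraph of $F'$. So $\lambda(F')<\lambda(F)=r-3$, a contradiction. This proves Claim~\ref{c1}.

\begin{claim}\label{c2}
Let $xy$ be a crossing edge with $x\notin V(F)$ and $d_F(y)\le1$. Suppose that $x$ lies in $B$ or in a plain block, and that $y\notin A$ or $d_F(B)=0$. Then there is a connector $F'\subsetneq F+xy$ which contains $xy$, spoils no part, and has $h_U(F')\le h_U$ for every block $U$.
\end{claim}

Call a part \emph{special} if it is rigid and $d_F(X)=1$ for both its sides $X$. If $y$ lies in a special part, let $y'$ be the end of $F$ on the same side as $y$. Otherwise let $y':=y$. Apply Lemma~\ref{parity} to $F+xy'$; it does not matter whether $xy'$ is an edge of $G$. We obtain a system $F'\ne F$ which links the blocks. It contains $xy'$ by the minimality of $F$. By parity, it omits an edge of $F$ and has $h_U(F')\le h_U$ for all $U$. If $y$ lies in a special part, then this part contains two ends of $F'$. So $F'$ omits the edge of $F$ at $y'$ and keeps the one at the other side. In this case replace $xy'$ by $xy$. Now $F'$ is a connector in either case.

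Suppose that $F'$ spoils $W$, and let $X$ be as in~\eqref{spoil}. Then $xy$ has an end in $X^*$, and $d_F(X)=1$. If $h_W=1$, then $W$ is special and not lossy. So this end is $y$, and we have ensured that $d_{F'}(X)=1$, a contradiction. If $h_W\ge2$, then $W$ is lossy and $d_F(X^*)\ge3$, so $X=B_W$. Thus $d_F(B)>0$ and $xy$ has an end in $A$, contrary to our assumptions. This proves Claim~\ref{c2}.

\begin{claim}\label{c3}
Let $W$ be lossy with $d_F(B_W)=0$, and let $xy$ be a crossing edge with $x\in B_W$. Then $y\in A$. If $d_F(B)=0$, then moreover $d_F(y)=2$.
\end{claim}

If not, then Claim~\ref{c2} applies and gives a connector $F'$ with at most $2m-2$ edges. Let $h':=h_W(F')\le h_W$. We have $d_{F'}(B_W)=1$, so $\kappa_{B_W}(F')=\sigma_W+1$. Suppose that the other side $X$ of $W$ is weak too. Then $\kappa_X(F')\ge2h'-1$ if $W$ has no split vertex, and $\kappa_X(F')\ge1+\max\{0,2h'-3\}$ otherwise. Both bounds are at least $h'$. So in all cases $\sigma_W(F')\ge\min\{h',\sigma_W+1\}$, which gives $\lambda_W(F')<\lambda_W$. As no part is spoilt, this contradicts the choice of $F$ and proves Claim~\ref{c3}.

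\begin{claim}\label{c4}
$|A|=|B|+1$.
\end{claim}

Otherwise $|A|=|B|$ by~\eqref{one}, so all lossy parts are rigid. Suppose first that they all have $\sigma_W=0$. Then $d_F(B)=0$, and~\eqref{reg} gives $2e(B)+e(B,N)\ge d_F(A)>0$. So there is an edge from $B$ to $B\cup N$. It is crossing by~\eqref{one}, and this contradicts Claim~\ref{c3}.

So some lossy rigid part $W$ has $\sigma_W=1$. Then all bipartite parts are rigid and lossy, and $k=0$ by $(*)$. Thus $N=\emptyset$. Since $e(F)\ge2h_W\ge4$, we get $e(B)=e(A)\ge e(F)-d_F(B)\ge3$. By~\eqref{one}, some edge inside $B$ is crossing. It has an end outside $W$, which again contradicts Claim~\ref{c3}. This proves Claim~\ref{c4}.

\medskip
We now know that $\sigma=1$, and that the non-zero term of~\eqref{slack} comes from a lossy flexible part. So $k+2\ell=r$, the blocks are the parts, and $N$ is the union of the plain parts. By~\eqref{one}, $d_F(B)=0$ and each $B_W$ is independent. Claim~\ref{c3} shows that all neighbours of $B$ lie in $A$. Therefore~\eqref{reg} becomes
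\begin{equation}\label{budget}
\sum_{v\in A}d(v,A\cup N)=D.
\end{equation}
We will deduce that $n>rD$.

\begin{claim}\label{c5}
Every plain part has at least $D+1$ vertices.
\end{claim}

First, no edge $f\in F$ joins two plain parts $K,K'$. Such an edge would be a path of $F$ by itself. After merging $K$ and $K'$, the system $F-f$ would link $m-1$ classes with $2m-3$ edges. By Lemma~\ref{parity}, so would a proper subsystem $F''$. This must keep both remaining ends in $K\cup K'$. Then $F''+f$ is a connector, contrary to the minimality of $F$.

Next, no edge $xy$ with $x\notin V(F)$ joins two plain parts. Otherwise the connector $F'$ from Claim~\ref{c2} omits an edge of $F$, and this edge meets a bipartite part $W$. So $h_W(F')<h_W$. Also $\sigma_W(F')\ge\sigma_W$, because $\sigma_W=0$ or $W$ is flexible. Thus $\lambda(F')<\lambda(F)$, a contradiction.

Now suppose that $K$ is plain and $|K|\le D$. Each vertex of $K\setminus V(F)$ has at least $D+1-|K|$ neighbours in $A$, and each of the two ends of $F$ in $K$ has at least one. As $|K|\ge0.9D$,
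\[e(K,A)\ge(|K|-2)(D+1-|K|)+2\ge D.\]
Since $k\ge1$ and $k+2\ell\ge4$, we have $m\ge3$ and $e(F)\ge4$. So some edge of $F$ avoids $K$. This edge also contributes to~\eqref{budget}, a contradiction. This proves Claim~\ref{c5}.

\medskip
Finally, consider a bipartite part $W$ and a vertex $v\in A_W$. If $d_F(v)=2$, then $v$ contributes at least $2$ to~\eqref{budget}. Otherwise $v$ has no neighbour in $B\setminus B_W$ by Claim~\ref{c3}, so it contributes at least $D-|B_W|$. As $|A_W|\ge0.9D$, it follows that $|B_W|\ge D-1$. If equality holds, then $A_W$ contributes at least $|A_W|\ge D-1$. Any other bipartite part would contribute at least $2$ through the edges of $F$, so equality is possible only when $\ell=1$.

If $\ell\ge2$, we conclude that $n=2|B|+1+|N|\ge2\ell D+1+k(D+1)>rD$. If $\ell=1$, then $k=r-2\ge2$ and $n\ge2D-1+k(D+1)>rD$. Both contradict $D\ge n/r$.
\end{proof}

\section{Extremal examples and the proof of Theorem~\ref{second}}\label{sec:last}
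We begin with the sharpness of Theorem~\ref{main}. The case $j=2$ below is the example of~\cite{Jung,JLZ}.

\begin{proposition}\label{example}
Let $j\ge2$ and let $D$ be a positive multiple of $2j$. There is a $(D/j)$-connected $D$-regular graph on $(j+2)D+j-1$ vertices in which every cycle misses at least $j-1$ vertices.
\end{proposition}

\begin{proof}
Take $K_{D,D-1}$, with larger class $A$, and $j$ disjoint copies of $K_{D+1}$. Delete a matching of size $D/(2j)$ from each clique, and match the $D$ ends of the deleted edges to $A$. The graph obtained is $D$-regular. Each of the $j+1$ pieces is $(D-1)$-connected, and each clique sends $D/j$ disjoint edges to $A$. So the graph is $(D/j)$-connected. Deleting $A$ leaves $D-1+j$ components, and a cycle meets at most $D$ of them.
\end{proof}

For $t\ge4$ and large $D$, the choice $j=t-2$ shows that the term $t-3$ in Theorem~\ref{main} cannot be reduced. For $t\ge3$, the choice $j=t-1$ shows that the conclusion can fail when $n=(t+1)D+t-2$.

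Equality in Theorem~\ref{second} holds for the graphs constructed in \cite[Proposition~8.1]{KLOS}. These are $t$-connected and $D$-regular, and they have $t$ vertices whose deletion leaves $r-1$ components of order $D+1$. So $n\le rD$ for large $D$, and no cycle is longer than $t+t(D+1)=t+t(n-t)/(r-1)$.

\begin{proof}[Proof of Theorem~\ref{second}]
We use the original partition as our frame. Since $t\le r-2$,
\[\beta:=\min\Bigl\{\frac{t}{r-2},\frac{t+1}{r}\Bigr\}\ge\frac{t}{r-1}+\frac1{r^2}.\]
So it suffices to find a cycle of length at least $(\beta-2\theta)n$. By Lemmas~\ref{link} and~\ref{embed}, for any set of at most $t$ parts there is a cycle covering all but at most $\theta n$ of their vertices. By (R2), any $t+1$ cells contain at least $(\beta-\theta)n$ vertices.

If $k+\ell\le r-2$, we use the $\min\{t,k+\ell\}$ largest parts, which contain at least $tn/(r-2)$ vertices. So assume that $k+\ell\ge r-1\ge t+1$. If $\ell\ge1$, we use a bipartite part and any $t-1$ other parts, which together contain at least $t+1$ cells. If $\ell=0$, then Lemma~\ref{plain} gives either a cycle containing $t+1$ cells or the required bound itself.
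\end{proof}

\end{document}
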